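# A Short Proof of Logarithmic Stability for an Inverse Hyperbolic Problem with Unknown Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Vessella's logarithmic stability estimate for an unknown boundary portion, determined by one finite-time measurement for the anisotropic wave equation. The only unique continuation results used are the classical Hölder estimates for elliptic equations. The resulting exponent does not depend on the boundary datum.

## 1. Introduction

A hidden sound-soft obstacle can be probed by sending in one wave and recording the response for a limited time. Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain whose boundary has an accessible part $\Gamma^{(a)}$ and an unknown part $\Gamma^{(i)}$. Let $L=\operatorname{div}(A(x)\nabla\,\cdot\,)$ be a known elliptic operator. For a datum $\psi$ vanishing on $\Gamma^{(i)}$, consider

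$$
\begin{cases}
\partial_t^2u-Lu=0&\text{in }\Omega\times[0,T],\\
u=\psi&\text{on }\partial\Omega\times[0,T],\\
u(\cdot,0)=\partial_tu(\cdot,0)=0&\text{in }\Omega.
\end{cases}\tag{1.1}
$$

The inverse problem asks for $\Gamma^{(i)}$, given the flux $A\nabla u\cdot\nu$ on $\Sigma\times(0,T)$. Here $\Sigma\subset\Gamma^{(a)}$, and $\nu$ is the outer normal.

Uniqueness is due to Isakov [Is]. Vessella [V1] established logarithmic stability with an observation time independent of the error, following the scheme of the elliptic paper [ABRV]. We know of no other proof. It rests on quantitative strong unique continuation for waves, in the interior and at the boundary, which takes a separate paper [V2]. It also needs a lemma on relative graphs and a three sphere inequality with a sharp exponent, derived from Carleman estimates.

Our proof uses none of these. From [ABRV] and [V1] we keep the plan of first showing that the domains are close and then finding the rate. There are three main tools.

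*(a) Propagation of smallness along a path.* We use Robbiano's Gaussian transform [Ro], with a new Gaussian on each ball of a chain. The time lost on a ball is proportional to its radius, so the ordinary three sphere inequality suffices. The idea of iterating low-frequency estimates comes from Laurent and Léautaud [LL] and from Bosi, Kurylev and Lassas [BKL].

*(b) The Laplace transform with a large real parameter.* As in Ikehata's enclosure method [Ik], we pass to the equation $Lv=s^2v$. This makes the maximum principle and Agmon's weighted estimate [Ag] available.

*(c) A Markov-type inequality.* Iterating the Hölder estimate for the Cauchy problem bounds the gradient of $v$ by its size on a thin wedge, with a loss polynomial in $s$. Sharper inequalities on balls are known; see [DF] and [LB]. Applied at a weighted maximum point, our inequality shows that $v$ is *exponentially* small between the two boundaries. This is why no polynomial bound on the vanishing rate of $u$ is needed. The argument also covers points arbitrarily near the junction of $\Gamma^{(a)}$ and $\Gamma^{(i)}$.

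Section 2 fixes the notation and Section 3 states the theorem. Section 4 collects the preliminary results, and Section 5 proves the theorem. Three lemmas of Section 4 are proved in the Appendix.

## 2. Notation and Definitions

We write $x=(x',x_n)$, and $B_\rho(x)$ for the open ball of centre $x$ and radius $\rho$. A *disc* is a ball in a hyperplane. Convolutions act on the time variable.

**Definition 2.1.** A domain is of class $C^{1,1}$ with constants $\rho_0,E$ if, in suitable orthonormal coordinates centred at any boundary point, its part in $\{|x'|<\rho_0/E,\ |x_n|<\rho_0\}$ is given by $x_n>\varphi(x')$, where $\varphi(0)=0$, $\nabla\varphi(0)=0$ and
$$\|\varphi\|_\infty+\rho_0\|\nabla\varphi\|_\infty+\rho_0^2\|D^2\varphi\|_\infty\le E\rho_0 .$$

Other norms are scaled by $\rho_0$ in the same way. The Hausdorff distance is denoted by $d_{\mathcal H}$.

**Definition 2.2.** For a path $\gamma$ in an open set $\mathcal O$, we denote its length by $|\gamma|$ and its quasihyperbolic length by
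$$[\gamma]=\int_\gamma\frac{|dx|}{\operatorname{dist}(x,\partial\mathcal O)} .$$

**Definition 2.3.** Let $g_\kappa(t)=(2\pi\kappa)^{-1/2}e^{-t^2/(2\kappa)}$ and $k>0$. A bounded function $w(x,t)$, $t\in\mathbb R$, is *$(k,\tau)$-small* on a set $X$ if, for some $\kappa\in(0,1/k]$,
$$|g_\kappa*w|\le e^{1-k}\quad\text{on }X\times(-\infty,\tau].$$

This property persists when $k$ or $\tau$ is decreased.

## 3. The Inverse Problem: The Main Theorem

*i) A priori information on the domain.* For given $\rho_0,M>0$ and $E\ge1$,
$$|\Omega|\le M\rho_0^n,\qquad \Omega\text{ is of class }C^{1,1}\text{ with constants }\rho_0,E.\tag{3.1}$$
The set $\Gamma^{(a)}$ is the closure of a connected, relatively open subset of $\partial\Omega$, and $\Gamma^{(i)}$ is the complement of its relative interior. For some $P_0\in\Sigma$,
$$\partial\Omega\cap B_{\rho_0}(P_0)\subset\Sigma\subset\Gamma^{(a)}.\tag{3.2}$$

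*ii) Assumptions about the boundary datum.* Let $J=2\lfloor(n+2)/4\rfloor+4$. The datum $\psi$ vanishes on $\Gamma^{(i)}$. For $0\le i\le J$, the derivative $\partial_t^i\psi$ takes values in $C^{1,1}(\partial\Omega)$ and vanishes at $t=0$. Put
$$H(t)=\sum_{i=0}^J\rho_0^i\sup_{0\le t'\le t}\|\partial_t^i\psi(\cdot,t')\|_{C^{1,1}(\partial\Omega)}.$$
For some $t_1\ge\rho_0$ we require
$$0<H(t_1)\le F\,\|\psi\|_{L^\infty(\Gamma^{(a)}\times[0,t_1])}.\tag{3.3}$$
When two domains are compared, $H$ is the larger of the two values.

*iii) Assumptions about the matrix $A$.* It is real and symmetric, and for all $x,y,\xi\in\mathbb R^n$,
$$\lambda|\xi|^2\le A(x)\xi\cdot\xi\le\lambda^{-1}|\xi|^2,\qquad |A(x)-A(y)|\le\Lambda\rho_0^{-1}|x-y|.$$

**Theorem 3.1.** *There are $C_0\ge1$ and $\beta>0$, depending only on $n,\lambda,\Lambda,E,M$, with the following property. Let i)–iii) hold for two domains $\Omega_1,\Omega_2$ which have the same $\Gamma^{(a)},\Sigma,P_0$, carry the same datum on $\Gamma^{(a)}$, and lie on the same side of $\Gamma^{(a)}$. Let $T\ge t_1+C_0\rho_0$, and let $u_j\in\bigcap_{i=0}^2C^i([0,T];H^{2-i}(\Omega_j))$ solve (1.1) in $\Omega_j$. If $0<\varepsilon<e^{-1}$ and*
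$$\int_0^T\!\!\int_\Sigma|A\nabla u_1\cdot\nu-A\nabla u_2\cdot\nu|^2\,dS\,dt\le T\rho_0^{n-3}\varepsilon^2,\tag{3.4}$$
*then*
$$d_{\mathcal H}(\overline\Omega_1,\overline\Omega_2)\le C_\star\rho_0|\log\varepsilon|^{-\beta}.\tag{3.5}$$
*The constant $C_\star$ depends only on $n,\lambda,\Lambda,E,M,F$, $H(T)/H(t_1)$, $T/\rho_0$ and a lower bound for $H(t_1)$.*

Taking $T=\max\{2C_0\rho_0,2t_1\}$ and $C_\star\ge1/\beta$ gives the main theorem of [V1].

**Remark 3.2.** The time scale and the size of $\psi$ are not listed among the parameters of $C_\star$ in [V1], although both enter its proof. Neither can be omitted. Multiplying $\psi$ by a small number makes $\varepsilon$ small and changes no other parameter.

For the time scale, take $n=3$, $A=I$, $\Omega_j=\{j<|x|<5\}$ and $0\ne\phi\in C_0^\infty(10,11)$. Write $\Delta_l\phi(t)=\phi(t+l)-\phi(t-l)$. The waves $u_1=|x|^{-1}\Delta_{|x|-1}\Delta_3\phi$ and $u_2=|x|^{-1}\Delta_{|x|-2}\Delta_4\phi$ agree on $|x|=5$, vanish on the inner spheres, and are supported in $3\le t\le18$. As $T=2t_1\to\infty$, (3.4) holds with $\varepsilon=O(T^{-1/2})$, while $F$ and $H(T)=H(t_1)$ stay fixed.

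From now on we rescale so that $\rho_0=1$, and we write $\Gamma=\Gamma^{(a)}$. The positive constants $C,c$ depend only on $n,\lambda,\Lambda,E,M$. Constants $K$ may depend on all the parameters of $C_\star$, which we call the *a priori data*. Constants without a subscript may change from line to line.

## 4. Preliminary results

### 4.1. Geometry of the two domains

Let $b_j$ be the signed distance to $\partial\Omega_j$, positive in $\Omega_j$, and put $\delta=\min\{b_1,b_2\}$. By (3.1), both domains have interior and exterior tangent balls of a uniform radius. Hence there is $a\in(0,1/4)$, depending only on $n$ and $E$, such that on $\{|b_j|<4a\}$ we have $|\nabla b_j|=1$ and $|D^2b_j|\le C$, and the integral curves of $\nabla b_j$ are normal segments. By (3.2), we may also assume that the two domains coincide in $B_{4a}(P_0)$.

The two normals agree on $\Gamma$. So for $Q\in\Gamma$ and $0\le h\le a$, the point $Q_h=Q-h\nu(Q)$ satisfies $b_1(Q_h)=b_2(Q_h)=h$. Put $x_*=P_0-a\nu(P_0)$. We shall use two kinds of paths.

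**(P1)** Every point of $\{b_j\ge a\}$ is joined to $x_*$ in $\{b_j\ge a/2\}$ by a path of length at most $C$.

**(P2)** Every $Q_a$, $Q\in\Gamma$, is joined to $x_*$ in $\{\delta\ge a/2\}$ by a path of length at most $C$.

Indeed, $\{b_j\ge a\}$ is connected, being a retract of $\Omega_j$ along the normals, and $\{Q_a:Q\in\Gamma\}$ is connected because $\Gamma$ is. A maximal $a/2$-separated subset of either set has at most $C$ points, by the volume bound. The balls of radius $a/2$ about these points cover the set and have connected union, which gives the paths.

In particular, both diameters are at most $C$. Thus $d=\sup_{\mathbb R^n}|b_1-b_2|$ satisfies
$$d_{\mathcal H}(\overline\Omega_1,\overline\Omega_2)\le d\le C.$$
We shall estimate $d$, and may assume $d>0$. After exchanging the domains if necessary,
$$D:=\Omega_1\setminus\overline\Omega_2\ \text{ contains a ball }B_{2r}(x_1),\qquad cd\le r\le a/2.\tag{4.1}$$

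To see this, take a point where $b_1-b_2>d/2$. If both values are positive, move to the nearest point of $\partial\Omega_2$; if both are negative, move to the nearest point of $\partial\Omega_1$. This does not decrease $b_1-b_2$, and now $b_2\le0\le b_1$. If $b_1\ge d/4$, move along $-\nabla b_2$, if necessary, until $b_2\le-\min\{a,d/8\}$. Otherwise $b_2\le-d/4$, and we move along $\nabla b_1$ in the same way. This gives (4.1) with $2r=\min\{a,d/8\}$.

Throughout the paper, $B=B_r(x_1)$.

### 4.2. Normalization of the solutions

**Lemma 4.1.** *In proving Theorem 3.1 we may assume that $u_1,u_2$ and $\psi$ are defined and smooth in $t$ on all of $\mathbb R$, vanish for $t\le0$, and satisfy*
$$|u_j|+|\partial_tu_j|+|\nabla u_j|\le\tfrac12,\qquad \|A\nabla(u_1-u_2)\cdot\nu\|_{L^2(\Sigma\times(-\infty,T))}\le\varepsilon,\tag{4.2}$$
$$\|\psi\|_{L^\infty(\Gamma\times[0,t_1])}\ge1/K_0.\tag{4.3}$$

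*Proof.* See Subsection 6.1. ∎

For $s\ge1$ put $v_j(x)=\int_0^\infty e^{-st}u_j(x,t)\,dt$, suppressing $s$ from the notation. Then
$$Lv_j=s^2v_j\ \text{ and }\ |v_j|+|\nabla v_j|\le1\ \text{ in }\Omega_j,\qquad v_j=0\ \text{ on }\partial\Omega_j\setminus\Gamma.\tag{4.4}$$

### 4.3. A Markov-type inequality for elliptic equations

Call an equation $\operatorname{div}(\mathcal A\nabla V)=\sigma V$ in $n$ or $n+1$ variables *admissible at scale $\rho\le C$* if $\mathcal A$ is symmetric, $C^{-1}I\le\mathcal A\le CI$, $|\nabla\mathcal A|\le C$ and $|\sigma|\le C\rho^{-2}$.

We quote the ordinary three sphere inequality and the interior Hölder estimate for the Cauchy problem [ARRV, Theorems 1.10 and 1.7]. We have replaced $L^2$ norms by suprema using local boundedness [GT, Theorem 8.17].

**Theorem 4.2.** *There is $\alpha\in(0,1)$, with the same dependence as $C$, such that the following hold.*

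*(i) Let $V$ solve in $B_{2\rho}$ an equation admissible at scale $\rho$, with $|V|\le1$. Suppose that $|V|\le\eta$ on $B_{\rho/2}$, or that $|V|+\rho|\nabla V|\le\eta$ on a disc of radius $\rho/4$ contained in $B_\rho$. Then $|V|\le C\eta^\alpha$ on $B_\rho$.*

*(ii) Let $V$ be an $H^1$ solution of $(L+\partial_y^2)V=0$ in $(\Omega_1\cap B_{4a}(P_0))\times(-1,1)$, with $|V|\le1$. Suppose that on $(\Sigma\cap B_{4a}(P_0))\times(-1,1)$ it vanishes and its conormal derivative has $L^2$ norm at most $\eta$. Then $|V(\cdot,0)|\le C\eta^\alpha$ on $B_{a/2}(x_*)$.*

The next lemma is the odd reflection of Adolfsson and Escauriaza [AE].

**Lemma 4.3.** *Let $P\in\overline\Omega_j$, $0<\bar\rho\le1/s$ and $B_{\bar\rho}(P)\cap\Gamma=\emptyset$. Then $v_j$ extends to a function $V$ on $B_{c\bar\rho}(P)$ which satisfies $|V|\le1$ and solves an equation admissible at every scale $\rho\le1/s$.*

*Proof.* See Subsection 6.2. ∎

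**Lemma 4.4 (Markov-type inequality).** *There is $p\ge1$, with the same dependence as $C$, with the following property. In the setting of Lemma 4.3, let $s\ge2$, $m\ge e^{-s^2}$ and $0<\theta\le1$. Suppose that, for each $\rho\in[s^{-p}\bar\rho,\bar\rho]$, the ball $B_\rho(P)$ contains a disc of radius $\rho/4$ whose $\theta\rho$-neighbourhood lies in $\Omega_j\cap\{|v_j|\le m\}$. Then*
$$|v_j|+\rho|\nabla v_j|\le Cm/\theta\quad\text{in }\Omega_j\cap B_\rho(P),\qquad\text{for }\rho=s^{-p}\bar\rho.$$

*Proof.* Let $\mu(\rho)=\sup_{B_\rho(P)}|V|$, with $V$ from Lemma 4.3. The interior gradient estimate gives $|V|+\rho|\nabla V|\le Cm/\theta$ on the disc at scale $\rho$. By Theorem 4.2(i), with $m_1=Cm/\theta\ge e^{-s^2}$,
$$\frac{\mu(\rho)}{m_1}\le\Big(\frac{\mu(2\rho)}{m_1}\Big)^{1-\alpha}\qquad\text{for }s^{-p}\bar\rho\le\rho\le c\bar\rho/2.$$
At radius $c\bar\rho$ the quotient is at most $e^{s^2}$. After $i=\lceil2\alpha^{-1}\log s\rceil$ halvings it is therefore at most $e$. Choose $p$ so that $2s^{-p}\le c2^{-i}$ for all $s\ge2$. Then $\mu(2s^{-p}\bar\rho)\le em_1$, and the interior gradient estimate for $V$ completes the proof. ∎

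### 4.4. Propagation of smallness for the wave equation

Let $w$ be a bounded solution of the wave equation for all times. For fixed $t$ and $\kappa$, the function
$$V(x,y)=\operatorname{Re}\int_{\mathbb R}g_\kappa(t+iy-t')\,w(x,t')\,dt'\tag{4.5}$$
solves $(L+\partial_y^2)V=0$, and $V(x,0)=(g_\kappa*w)(x,t)$. The kernel satisfies
$$|g_\kappa(t+iy)|=e^{y^2/(2\kappa)}g_\kappa(t),\qquad\int_l^\infty g_\kappa\le e^{-l^2/(2\kappa)}\quad(l\ge0).\tag{4.6}$$

**Lemma 4.5.** *Let $\mathcal O\subset\Omega_1$ be open, and let $w$ solve the wave equation in $\mathcal O\times\mathbb R$, with $|w|\le1$. Let $\gamma$ be a path in $\mathcal O$ from $x$ to $\bar x$. If $w$ is $(k,\tau)$-small on $B_{\bar\rho}(x)\subset\mathcal O$, where $\bar\rho\le1$, then at $\bar x$ it is*
$$\big(c\bar\rho^{\,C}e^{-C[\gamma]}k,\ \tau-C(1+|\gamma|)\big)\text{-small}.$$

*Proof.* We first show, for concentric balls with $B_{4\rho}\subset\mathcal O$, that
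$$(k,\tau)\text{-small on }B_\rho\quad\Longrightarrow\quad(ck,\tau-C\rho)\text{-small on }B_{2\rho}.\tag{4.7}$$
Let $\kappa_0\le1/k$ be the variance in the hypothesis. Apply (4.5) to $g_{\kappa_0}*w$, with $\kappa=16\rho^2/(\alpha k)$ and $t\le\tau-\rho\sqrt{32/\alpha}$. For $|y|\le4\rho$, splitting the integral at $t'=\tau$ and using (4.6) gives
$$|V|\le e^{\alpha k/2}\ \text{ for }x\in B_{4\rho},\qquad |V|\le(e+1)e^{\alpha k/2-k}\ \text{ for }x\in B_\rho.$$
By Theorem 4.2(i), on $B_{2\rho}$ we have
$$|(g_{\kappa_0+\kappa}*w)(\cdot,t)|\le\min\{1,Ce^{-\alpha k/2}\}\le e^{1-ck}.$$
Since $\kappa_0+\kappa\le C/k$, this proves (4.7).

Now write $b=\operatorname{dist}(\cdot,\partial\mathcal O)$. At most $C+\log_2(1/\bar\rho)$ concentric applications of (4.7) give smallness on $B_{b(x)/4}(x)$. They cost total time at most $C$.

Next move along $\gamma$, passing from a point $\xi$ to the point $\xi'$ at arc length $b(\xi)/8$ further on; the last step may be shorter. Since $B_{b(\xi')/4}(\xi')\subset B_{b(\xi)/2}(\xi)$, each step takes one application of (4.7). A full step contributes at least $1/9$ to $[\gamma]$ and costs time at most $C$ times its length. So there are at most $1+9[\gamma]$ steps, with total cost at most $C(1+|\gamma|)$. ∎

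We translate smallness into bounds for Laplace transforms by a lemma in one variable.

**Lemma 4.6.** *Let $\phi(t)$ be continuous and vanish for $t\le0$, with $|\phi|\le1$. Put $\hat\phi(z)=\int_0^\infty e^{-zt}\phi(t)\,dt$, and let $\tau\ge1$.*

*(i) If $\phi$ is $(k,\tau)$-small, then $|\hat\phi(s)|\le3e^{-s\tau}$ for $1\le s\le k/(2\tau+2)$.*

*(ii) If $S\ge8\tau^2$ and $|\hat\phi(s)|\le e^{-s\tau}$ for $S\le s\le2S^2$, then $\phi$ is $(S,\tau-3)$-small, with variance $\kappa=8\tau/S^2$.*

*Proof.* See Subsection 6.3. ∎

Section 5 uses the wave equation only through (4.4) and the next two propositions.

**Proposition 4.7.** *Let $\gamma$ be a path in $\Omega_1\cap\Omega_2$ from $x_*$ to $x$, and let $s\ge1$. If*
$$1\le\tau\le T-C(1+|\gamma|),\qquad Kse^{C[\gamma]}\le|\log\varepsilon|,$$
*then $|v_1(x)-v_2(x)|\le e^{-s\tau}$.*

*Proof.* Let $k=|\log\varepsilon|$. Apply (4.5) to $w=u_1-u_2$, with $\kappa=1/(\alpha k)$ and $t\le T-\sqrt{2/\alpha}$. By (4.2), (4.6) and the Schwarz inequality, $e^{-\alpha k/2}V$ satisfies the hypotheses of Theorem 4.2(ii) with $\eta=Ck^{1/4}e^{-k}$. Hence $w$ is $(ck,T-C)$-small on $B_{a/2}(x_*)$. Now apply Lemma 4.5, and then Lemma 4.6(i) with $\tau+2$ in place of $\tau$. ∎

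**Proposition 4.8.** *There are $C_1\ge1$ and $c_1>0$ with the following property. If $\tau\ge1$, $S\ge8\tau^2$ and*
$$|v_1|\le e^{-s\tau}\ \text{ on }B\qquad\text{for all }s\in[S,2S^2],\tag{4.8}$$
*then $|\psi|\le C_1r^{-C_1}S^{-c_1}$ for $t\le\tau-C_1$.*

*Proof.* By Lemma 4.6(ii), $u_1$ is $(S,\tau-3)$-small on $B$. Let $Q\in\Gamma$ and $0<h\le a$. Using (P1) and at most two normal segments, join $x_1$ to $Q_h$ in $\Omega_1$ by a path with $|\gamma|\le C$ and $[\gamma]\le C+\log(1/(rh))$.

By Lemma 4.5, $u_1$ is $(k,\tau-C)$-small at $Q_h$, with $k=c(rh)^CS$. By (4.2), $|u_1-g_\kappa*u_1|\le\sqrt\kappa$. Therefore
$$|\psi(Q,t)|\le h+k^{-1/2}+e^{1-k}\le h+3k^{-1/2}\qquad\text{for }t\le\tau-C.$$
Take $h=aS^{-1/(2C)}$. ∎

## 5. Proof of the Main Theorem

The proof has three steps.

**First step.** For small $\varepsilon$, the distance $d$ lies below any prescribed threshold (Proposition 5.2).

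**Second step.** Below a fixed threshold, a bound for $v_1-v_2$ away from the boundaries gives a linear bound for $v_1$ on $B$ (Proposition 5.3).

**Third step.** We combine this with Propositions 4.7 and 4.8.

### 5.1. Step 1

The set $\Omega_1\cap\Omega_2$ may contain long, narrow channels. The following lemma lets the solution itself select a short path.

**Lemma 5.1.** *Let $v$ be a Lipschitz solution of $Lv=s^2v$ in $\Omega_1$, with $|v|\le1$, and let $s,\ell\ge1$. Suppose that $b_1(x_0)\ge1/s$ and $m=v(x_0)\ge e^{-\ell s}$. Then, for $0<h<b_1(x_0)$, there is a path of length at most $C\ell$ from $x_0$ to $\{b_1=h\}$ along which $b_1\ge h$ and $v>m/2$.*

*Proof.* Let $O$ be the component of $\{x\in\Omega_1:v>m/2\}$ containing $x_0$. Let $d_O(x)$ be the infimum of the lengths of paths in $O$ from $x_0$ to $x$. Suppose that $b_1>h$ on $\{d_O<R\}$. It suffices to show that $R\le C\ell$.

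On $O$ put
$$w=v-m/2,\qquad\zeta=\big(e^{\sqrt\lambda\,s(R-d_O)/2}-1\big)_+ .$$
Extended by zero, $\zeta^2w$ is Lipschitz and has compact support in $\Omega_1$. Testing the equation with it gives
$$\int_OA\nabla(\zeta w)\cdot\nabla(\zeta w)+s^2\int_O\zeta^2wv=\int_Ow^2A\nabla\zeta\cdot\nabla\zeta\le\frac{s^2}2\int_O(\zeta^2+1)w^2.$$
Since $v\ge w$, we get $\int_O\zeta^2w^2\le\int_Ow^2\le M$.

The interior gradient estimate gives $|\nabla v|\le Cs$ on $B_{1/(2s)}(x_0)$. Hence $w\ge m/4$ and $d_O\le1$ on $B_{cm/s}(x_0)$. It follows that
$$\big(e^{\sqrt\lambda\,s(R-1)/2}-1\big)_+^2\le Cs^nm^{-n-2}\le e^{C\ell s},$$
and so $R\le C\ell$. ∎

**Proposition 5.2.** *If $C_0$ is large enough, then for every $d_0>0$ there is $\varepsilon_0>0$, depending only on $d_0$ and the a priori data, such that $\varepsilon\le\varepsilon_0$ implies $d\le d_0$.*

*Proof.* Suppose that $d>d_0$, so that $r\ge cd_0$. We claim that for every $\omega>0$ there is $\eta\in(0,\omega]$, depending only on $\omega$, $d_0$ and the a priori data, such that for each integer $0\le i\le t_1$,
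$$\varepsilon\le\eta\ \text{ and }\ |\psi|\le\eta\text{ for }t\le i\quad\Longrightarrow\quad|\psi|\le\omega\text{ for }t\le i+1.\tag{5.1}$$
Granting this, start from $\omega=1/(2K_0)$ and apply the map $\omega\mapsto\eta$ a total of $\lfloor t_1\rfloor+1$ times to define $\varepsilon_0$. Since $\psi=0$ for $t\le0$, the inequality $\varepsilon\le\varepsilon_0$ would contradict (4.3).

To prove (5.1), put $\tau=i+1+C_1$, which is at most $T$ if $C_0$ is large. Fix $S\ge8T^2$, in terms of $\omega$, $d_0$ and $T$, so large that $S\ge1/r$ and $C_1r^{-C_1}S^{-c_1}\le\omega$. By Proposition 4.8, it is enough to verify (4.8).

Let $s\in[S,2S^2]$, and require $\eta\le\frac12e^{-2S^2T}$. Then $|v_1|\le\eta+\frac12e^{-si}\le e^{-si}$ on $\partial\Omega_1$. By the maximum principle the same bound holds in $\Omega_1$.

Suppose that (4.8) fails at $x_0\in B$. Changing the signs of both solutions if necessary, we have $v_1(x_0)>e^{-s\tau}=:2h$. Apply Lemma 5.1 to $e^{si}v_1$, with $\ell=1+C_1$. It gives a path of length at most $C$ from $x_0$ to $\{b_1=h\}$, along which $v_1>h$ and $b_1\ge h$.

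Let $Q\in\partial\Omega_1$ be nearest to the endpoint. By (4.4), $v_1(Q)>0$, so $Q\in\Gamma$. Thus the endpoint is $Q_h$, where $b_2=h$. Since $b_2(x_0)<0$, we can follow the path backwards from $Q_h$ to the first point $x$ where $b_2=h/2$. The point of $\partial\Omega_2$ nearest to $x$ is not in $\Gamma$, because $b_1(x)\ge h$. Hence $|v_2(x)|\le h/2$, and
$$v_1(x)-v_2(x)>h/2=\tfrac14e^{-s\tau}.\tag{5.2}$$

Join $x_*$ to $Q_a$ by (P2), descend along the normal to $Q_h$, and continue to $x$. This path $\gamma$ lies in $\{\delta\ge h/2\}$, so $|\gamma|\le C$ and $[\gamma]\le Ce^{2S^2T}$. The bound on $|\gamma|$ does not involve $\omega$ or $d_0$. Therefore a suitable $C_0$ ensures $\tau+2\le T-C(1+|\gamma|)$.

If $\eta$ is small enough in terms of $S$ and the a priori data, Proposition 4.7 gives $|v_1(x)-v_2(x)|\le e^{-s(\tau+2)}$. This contradicts (5.2). ∎

### 5.2. Step 2

Assume $d\le a^2$ and put $f=b_1-b_2$. We have $|f|\le d$, and $|D^2f|\le C$ on $\{|b_1|<3a\}$. Taylor's formula with increment $\sqrt d$ gives
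$$|\nabla f|\le C\sqrt d\quad\text{on }\{|b_1|<2a\}.\tag{5.3}$$
On this collar, which contains $\overline D$, define
$$q=\big(|f|+|\nabla f|^2\big)^{1/2}.$$
This function measures how far the two boundaries are from being tangent. Since $|\nabla(q^2)|\le C|\nabla f|\le Cq$, we have
$$|\nabla q|\le C,\qquad q\le C\sqrt d,\qquad q=0\text{ on }\Gamma,\qquad0\le b_1\le q^2\text{ on }\overline D.\tag{5.4}$$

**Proposition 5.3.** *There is $d_0>0$, with the same dependence as $C$, with the following property. Let $d\le d_0$, $s\ge C$, $\eta\ge e^{-s^2}$ and $h=s^{-12-2p}$. If $|v_1-v_2|\le\eta$ on $\{\delta\ge h\}$, then*
$$|v_1|\le4\eta\,e^{1/r}\quad\text{on }B.$$

*Proof.* We shall choose a large constant $R\ge1$. We then take $d_0\le a^2$ small and $s$ large in terms of $R$. In particular we arrange that $|\nabla f|\le1/10$ in (5.3).

Consider the continuous function $|v_1|e^{-1/(R^2q)}$ on $\overline D$, defined as zero where $q=0$. On $B$ we have $q\ge\sqrt{2r}\ge r$, so it suffices to bound this function by $4\eta$. Suppose that its maximum, attained at $x_0$, exceeds $4\eta$. Put $m=|v_1(x_0)|$ and $q_0=q(x_0)$. As $m\le1$,
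$$m>4\eta,\qquad q_0\ge(Rs)^{-2}\ge s^{-3}.$$

Let $W=B_{Rq_0^2}(x_0)$, and let $2W$ be the concentric ball of twice the radius. For small $d_0$, the ball $2W$ lies in the collar, and on it (5.4) gives $|q-q_0|\le CRq_0^2\le q_0/2$. Hence $|1/q-1/q_0|\le CR$ there. For large $R$, maximality gives
$$2W\cap\Gamma=\emptyset,\qquad|v_1|\le e^{C/R}m\le2m\ \text{ on }\overline D\cap2W.\tag{5.5}$$

We claim that
$$|v_1|\le m/2\quad\text{on }\partial D\cap W.\tag{5.6}$$
Assume this for the moment. Let $w=(|v_1|-m/2)_+$ on $\overline D\cap W$, and $w=0$ elsewhere in $W$. This function is Lipschitz and satisfies $Lw\ge0$ where it is positive, so it is a subsolution in $W$. It is supported in $\{0\le b_1\le4q_0^2\}$. That set occupies a fraction at most $C/R$ of $W$, since $\nabla b_1$ is nearly constant on $W$. The local maximum principle [GT, Theorem 8.17] and (5.5) give
$$\frac m2=w(x_0)\le C\Big(\frac1{|W|}\int_Ww^2\Big)^{1/2}\le CR^{-1/2}m.$$
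This is a contradiction for large $R$.

It remains to prove (5.6). Since $v_1=0$ on $\partial\Omega_1\cap W$, we need only consider a point $P\in\partial\Omega_2\cap\Omega_1\cap W$. Put
$$n_j=\nabla b_j(P),\qquad\rho_1=s^{-7},\qquad\rho_2=s^{-p}\rho_1,\qquad\rho_3=s^{-p}\rho_2.$$
Then $B_{\rho_1}(P)\subset2W$ and $h=s^{-5}\rho_3$.

*Estimate of $v_1$ near $P$.* We check that, for each $\rho\le\rho_1$, the set $D\cap B_\rho(P)$ contains the $s^{-4}\rho$-neighbourhood of a disc of radius $\rho/4$. Since $q(P)\ge q_0/2$, one of two cases occurs.

- Suppose $b_1(P)=f(P)\ge q_0^2/8$. Then $B_\rho(P)\subset\Omega_1$, so $D$ contains the whole ball $B_{\rho/2}(P-\frac\rho2n_2)$.
- Suppose $|n_1-n_2|\ge q_0/3$. The unit vector $\mathbf e=(n_1-n_2)/|n_1-n_2|$ is orthogonal to $n_1+n_2\neq0$. Take the disc with centre $P+\frac\rho2\mathbf e$ that is orthogonal to $n_1+n_2$. At a point $P+\xi$ of this disc,
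$$n_1\cdot\xi=-n_2\cdot\xi=\tfrac12|n_1-n_2|\,\mathbf e\cdot\xi\ge q_0\rho/24.$$
By Taylor's formula, both $b_1$ and $-b_2$ are at least $\rho(s^{-3}/24-Cs^{-7})\ge s^{-4}\rho$ there.

By (5.5), Lemma 4.4 applies with $\theta=s^{-4}$ and gives
$$|v_1|+\rho_2|\nabla v_1|\le Cs^4m\quad\text{in }\Omega_1\cap B_{\rho_2}(P).\tag{5.7}$$

*Estimate of $v_2$ near $P$.* Let $\rho_3\le\rho\le\rho_2$. Since $f(P)\ge0$ and $|\nabla f|\le1/10$, we have $\delta\ge\rho/10\ge h$ on $B_{\rho/3}(P+\frac\rho2n_2)$. On this ball, (5.7) and the hypothesis give $|v_2|\le Cs^4m$. Lemma 4.4, now with $\theta=1/12$, yields
$$\rho_3|\nabla v_2|\le Cs^4m\quad\text{in }\Omega_2\cap B_{\rho_3}(P).\tag{5.8}$$

Finally, $v_2(P)=0$ and $\delta(P+2hn_2)\ge h$. The open segment between these two points lies in $\Omega_1\cap\Omega_2$. Integrating along it and using (5.7) and (5.8), we obtain, for large $s$,
$$|v_1(P)|=|(v_1-v_2)(P)|\le\eta+Cs^4m\,\frac h{\rho_3}\le\frac m4+\frac{Cm}s\le\frac m2 .$$
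This proves (5.6). ∎

### 5.3. Step 3

Fix $d_0$ as in Proposition 5.3. Since $d\le C$, it is enough to prove (3.5) when $\varepsilon$ is small in terms of the a priori data. By Proposition 5.2, we may then assume $d\le d_0$.

Let $h=s^{-12-2p}$ and $\delta(x)\ge h$. If $b_1(x)<a$, follow $\nabla b_1$ from $x$ until $b_1=a$. By (5.3), $\delta$ increases at rate at least $1/2$ along this segment. Continue to $x_*$ by (P1); on this part $\delta\ge a/2-d\ge a/4$. The resulting path lies in $\Omega_1\cap\Omega_2$ and satisfies
$$|\gamma|\le C,\qquad[\gamma]\le C+2\log(1/h).$$

Put $\tau=t_1+C_1$, and enlarge $C_0$ if necessary. Proposition 4.7 shows that the hypotheses of Proposition 5.3 hold with $\eta=e^{-s(\tau+3)}$, provided that
$$s\ge K,\qquad Ks^{C_2}\le|\log\varepsilon|.\tag{5.9}$$
If also $s\ge1/r$, we conclude that $|v_1|\le4e^{-s(\tau+2)}\le e^{-s\tau}$ on $B$.

Take $S=|\log\varepsilon|^{1/(3C_2)}$. For small $\varepsilon$ we have $S\ge8\tau^2$, and (5.9) holds throughout $[S,2S^2]$. So either $r<1/S$, or (4.8) holds. In the second case Proposition 4.8 and (4.3) give
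$$1/K_0\le C_1r^{-C_1}S^{-c_1}.$$
In both cases $r\le KS^{-c}$. Since $d_{\mathcal H}(\overline\Omega_1,\overline\Omega_2)\le d\le Cr$, this proves (3.5). ∎

## 6. Appendix

### 6.1. Proof of Lemma 4.1

Fix a smooth probability density $\zeta$ supported in $(0,1/(2F))$. Replace $\psi$ by $\zeta*(\mathbf 1_{[0,T]}\psi)$, and replace $u_j$ by the corresponding solution on $\Omega_j\times\mathbb R$ that vanishes for $t\le0$. The symbol $H$ still refers to the original datum.

For $t\le T$, uniqueness shows that the new solution is $\zeta*u_j$. Hence the left side of (3.4) does not increase. For $t\le t_1$ the datum changes by at most $H(t_1)/(2F)$. By (3.3), its supremum on $\Gamma\times[0,t_1]$ remains at least $H(t_1)/(2F)$.

Extend the new datum to a function $\Psi$ on $\Omega_j\times\mathbb R$ by a linear operator $C^{1,1}(\partial\Omega_j)\to W^{2,\infty}(\Omega_j)$ of norm at most $C$. Then $u_j-\Psi$ has zero boundary values. Its source is smooth in $t$ with values in $L^\infty$, and is supported in $0\le t\le T+1$. The energy inequality bounds each $\partial_t^iu_j$ in $L^2(\Omega_j)$ by $K(i)H(T)$, uniformly for $t\in\mathbb R$.

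Now use $L\partial_t^iu_j=\partial_t^{i+2}u_j$. A number of applications, depending only on $n$, of the $W^{2,p}$ estimate [GT, Theorems 9.13 and 9.15] and the Sobolev embedding gives
$$|u_j|+|\partial_tu_j|+|\nabla u_j|\le KH(T).$$
Dividing the solutions and the datum by $\max\{2KH(T),\sqrt T\}$ gives (4.2) and (4.3). ∎

### 6.2. Proof of Lemma 4.3

There is nothing to prove if $B_{c\bar\rho}(P)\subset\Omega_j$. Otherwise, work near the boundary point closest to $P$. A $C^{1,1}$ change of variables preserves the class of admissible equations. So we may flatten the boundary to $\{x_n=0\}$, obtaining a Lipschitz coefficient matrix $(a_{ik})$.

Put $X(x')=(a_{in}/a_{nn})_{i<n}(x',0)$. With a fixed mollifier $\zeta$ on $\mathbb R^{n-1}$, define
$$Y(x)=x_n\int\zeta(\xi)X(x'-x_n\xi)\,d\xi,\qquad\Phi(x)=(x'+Y(x),x_n).$$
Integration by parts gives
$$\partial_iY=\int\partial_i\zeta(\xi)\,X(x'-x_n\xi)\,d\xi\quad(i<n),$$
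$$\partial_nY=\int\big(\zeta-\operatorname{div}(\xi\zeta)\big)X(x'-x_n\xi)\,d\xi .$$
Thus $\Phi$ is $C^{1,1}$. On $\{x_n=0\}$ it is the identity and $\partial_n\Phi=(X,1)$. It is therefore a diffeomorphism on a ball of radius $c$, with uniform bounds.

After pulling back by $\Phi$, the mixed coefficients on $\{x_n=0\}$ are $a_{in}-X_ia_{nn}=0$. Extend these coefficients and the solution oddly in $x_n$. Extend the other coefficients and the potential evenly. The matrix remains Lipschitz and elliptic, and the potential is bounded by $Cs^2$. Since the solution vanishes on $\{x_n=0\}$, its odd extension is a weak solution with the same supremum. Return to the original coordinates. For small $c$, only values in $B_{\bar\rho}(P)$ have been used. ∎

### 6.3. Proof of Lemma 4.6

For $\operatorname{Re}z>0$,
$$\int_{\mathbb R}e^{-zt}(g_\kappa*\phi)(t)\,dt=e^{\kappa z^2/2}\hat\phi(z).\tag{6.1}$$

*(i)* The function $|g_\kappa*\phi|$ is at most $e^{-k|t|/2}$ for $t\le-1$, by (4.6). It is at most $e^{1-k}$ on $[-1,\tau]$, and at most $1$ afterwards. Take $z=s$ in (6.1). Since $k\ge2s(\tau+1)$, each of the three intervals contributes at most $e^{-s\tau}$.

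*(ii)* Put $G(z)=e^{\tau z}\hat\phi(S+z)$ for $\operatorname{Re}z\ge0$. Then $|G(z)|\le e^{\tau|z|}$. Moreover $|G|\le1$ on the imaginary axis and on $[0,S^2]$.

Consider either quarter of $\{|z|<S^2\}$ in the right half-plane. Squaring maps it to a half-disc, and shows that the harmonic measure of its circular arc at $z$ is at most $\frac4\pi\arctan(|z|^2/S^4)\le2|z|^2/S^4$. The maximum principle for $\log|G|$ gives
$$\log|G(z)|\le2\tau|z|^2/S^2=\kappa|z|^2/4 .$$
For $|z|\ge S^2$ the same bound follows from $|G(z)|\le e^{\tau|z|}$.

Let $k=1/\kappa=S^2/(8\tau)$, so that $k\ge\tau S\ge S$. On the line $z=k+i\omega$ we obtain
$$|\hat\phi(z)|\le e^{-\tau(k-S)+\kappa(k^2+\omega^2)/4}.$$
Fourier inversion of (6.1) along this line gives, for $t\le\tau-3$,
$$|(g_\kappa*\phi)(t)|\le\frac{e^{\tau S-(\tau-t)k+3k/4}}{2\pi}\int_{\mathbb R}e^{-\kappa\omega^2/4}\,d\omega\le\sqrt{k/\pi}\,e^{-5k/4}\le e^{1-k}.$$
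So $\phi$ is $(k,\tau-3)$-small, and hence $(S,\tau-3)$-small. ∎
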